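# Derivation of the Vlasov–Boltzmann equation for interacting electrons in a static random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N=\varepsilon^{-3}$ quantum particles, for instance fermions, with a smooth mean-field pair interaction. They move in a time-independent Gaussian random potential in the weak-coupling regime. We prove that the reduced Wigner functions converge in probability to tensor powers of the solution of the semiconductor Boltzmann equation, a nonlinear Vlasov equation with the collision operator of Fermi's Golden Rule. No assumption is made on the $N$-body solution. The result holds up to a time that depends only on the pair potential, so the disorder may produce arbitrarily many collisions. Coulomb interactions and longer times are not covered.

## 1. Introduction.

Electrons in a semiconductor are accelerated by the field they create and are scattered by impurities. The standard kinetic model adds these two effects [MRS]. Each effect has been derived from the Schrödinger equation in the absence of the other.

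For independent particles in a weak random potential, the linear Boltzmann equation was obtained for short times in [Sp1] and for all kinetic times in [EY]. Self-averaging was proved in [Ch], and longer time scales were reached in [ESY], [He], [BDH]. Without disorder, the Vlasov equation was derived in [NS], [Sp2]; see [EESY], [BPS], [BPSS], [GMP] for quantitative results.

The closest works containing both effects start from an effective equation. Chen and Rodnianski [CR] treat Hartree–Fock dynamics for homogeneous states, where there is no Vlasov force. Pinaud [Pi] treats a nonlinear Schrödinger system whose random potential decorrelates in time. To our knowledge, no derivation was known for static disorder and inhomogeneous states, even starting from the Hartree equation.

The two theories do not combine directly. Mean-field estimates grow like $e^{Ct/\varepsilon}$ unless the state has a semiclassical regularity, and scattering destroys that regularity. Conversely, the linear theory expands around a deterministic flow, while the self-consistent field depends on the disorder.

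We start from an idea used by Benedetto, Castella, Esposito and Pulvirenti [BCEP] for collisions between particles. They retain the Duhamel terms made of collision–recollision pairs and rescale the time gap inside each pair. Each gap is estimated twice: by a Fourier $L^1$ norm when it is short, and by dispersion when it is long. The resulting majorant is integrable, and the limit follows by dominated convergence. We put this argument in operator form. It then tolerates an external field that is rough in time, and for our model it also controls the discarded terms. A large deviation argument reduces the $N$-body problem to that setting.

The main result is Theorem 3.1. Section 2 explains the mechanism and Section 3 contains the proof. We now define the model.

Let $N=\varepsilon^{-3}$, $p=-i\varepsilon\nabla_x$ and $q=x/\varepsilon$. Given a real $g\in C_c^\infty(\mathbb R^3)$ and a white noise $B$ on $\mathbb R^3$, set
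$$V(x)=\sqrt\varepsilon\,\xi(q),\qquad \xi(q)=\int g(q-y)\,dB(y).\tag{1.1}$$
Given a real, even Schwartz function $w\ne0$, the Hamiltonian is
$$H_N=\sum_{j=1}^N\Big(\tfrac12p_j^2+V(x_j)\Big)+\frac1N\sum_{i<j}w(x_i-x_j).\tag{1.2}$$
Almost surely $\xi$ is smooth and grows at most linearly, so $H_N$ is essentially self-adjoint [RS, Theorem X.38]. The state at time $t$ is $\Gamma(t)=e^{-itH_N/\varepsilon}\Gamma_0e^{itH_N/\varepsilon}$.

Write $\mathrm{Op}(\varphi)=\varphi^{\rm Weyl}(x,p)$ and $\Lambda=1+x^2+p^2$. Let $\gamma=\gamma_\varepsilon$ be nonrandom one-particle density matrices such that, for all $j$ and all $\varphi\in C_c^\infty(\mathbb R^6)$,
$$\|\gamma\|\le C\varepsilon^3,\qquad \mathrm{Tr}\,\gamma\Lambda^j\le C_j,\qquad \mathrm{Tr}\,\gamma\,\mathrm{Op}(\varphi)\to\int\varphi\,df_0 .\tag{1.3}$$
We allow two kinds of initial state. Either $N\gamma$ is a projection and $\Gamma_0$ is the corresponding Slater determinant, or $\Gamma_0=\gamma^{\otimes N}$. In both cases, for every bounded $O\ge0$,
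$$\mathrm{Tr}\,\Gamma_0O^{\otimes N}\le\exp\big(N\,\mathrm{Tr}\,\gamma(O-1)\big).\tag{1.4}$$
This follows from $\det(1+X)\le e^{\mathrm{Tr}X}$ for $X\ge-1$ in the first case, and from $1+x\le e^x$ in the second.

With $\rho_t=\int f_t\,dv$ and $\hat g(k)=\int e^{-ik\cdot y}g(y)\,dy$, the limit equation is
$$\partial_tf+v\cdot\nabla_xf-\nabla(w*\rho)\cdot\nabla_vf=\mathcal Lf,\qquad f|_{t=0}=f_0,\tag{1.5}$$
$$\mathcal Lf(v)=\frac{|v|}{4\pi^2}\int_{S^2}\big|\hat g(v-|v|\omega)\big|^2\big(f(|v|\omega)-f(v)\big)\,d\omega .\tag{1.6}$$

## 2. Heuristic considerations.

Only the formulas (2.1)–(2.3) and the definition of $\Sigma$ are used later. They are rigorous; the rest of this section is motivation.

Consider one particle in the microscopic time $s=t/\varepsilon$, and put $g_y=g(q-y)$. The first Duhamel term has mean zero. In the second, averaging forces both interactions to occur at the same site $y$. Let $r$ be the gap between them, and let $A=\mathrm{Op}(\varphi)$ be an observable, with $\varphi\in C_c^\infty$ real or $\varphi=1$. The pair contributes
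$$\mathcal M_r=\int dy\;g_y\,A\,e^{-irp^2/2}g_y\,e^{irp^2/2}=\int\frac{dk}{(2\pi)^3}|\hat g(k)|^2\,e^{-ik\cdot q}A\,e^{ik\cdot(q-rp)} .\tag{2.1}$$
For bounded $r$, the Weyl calculus gives $\mathcal M_r=\mathrm{Op}(\varphi_r)+O(\varepsilon)$ in norm, where
$$\varphi_r(x,v)=\int\frac{dk}{(2\pi)^3}|\hat g(k)|^2\varphi(x,v+k)\,e^{-ir(k\cdot v+k^2/2)} .\tag{2.2}$$
An integral $\int F(k)e^{-ir|k+v|^2/2}dk$ is bounded both by $\|F\|_1$ and by $Cr^{-3/2}\|\hat F\|_1$. Writing $1_r$ for (2.2) with $\varphi=1$, we obtain
$$|\varphi_r|\le C\langle r\rangle^{-3/2},\qquad 2\,\mathrm{Re}\int_0^\infty(\varphi_r-1_r\varphi)\,dr=\mathcal L\varphi .\tag{2.3}$$
For $\varphi=1$ we have exactly $\int_0^\infty\mathcal M_r\,dr=\Sigma(p)$, where $\Sigma(v)=\int_0^\infty1_r(v)\,dr$.

In the other terms, the particle returns to a site after visiting a different one. Dispersion makes this unlikely if the last gap is long. If that gap is short, the particle must already be near an old site, which happens during a vanishing fraction of the time.

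Now include the pair interaction. Cut time into $\varepsilon^{-5/2}$ steps. In each step the interaction is a Gaussian phase in a few collective variables, hence a superposition of external fields. The total weight of the resulting sum over histories of the field is about $\exp(\varepsilon^{-5/2})$. In each history the particles evolve independently, so a macroscopic deviation of their density has amplitude about $\exp(-\varepsilon^{-3})$. The second factor wins.

We therefore need the one-particle limit simultaneously for all histories. There are effectively $\exp(\varepsilon^{-5/4})$ of them, while the disorder concentrates at about the level $\exp(-\varepsilon^{-2})$.

## 3. Convergence.

**Theorem 3.1.** *There is $T_0>0$, depending only on $w$, with the following property. Assume (1.3), and let $f$ solve (1.5). For every $T\in(0,T_0]$, every $j\ge1$ and all $\varphi_1,\dots,\varphi_j\in C_c^\infty(\mathbb R^6)$,*
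$$\mathrm{Tr}\,\Gamma(T)\big(\mathrm{Op}(\varphi_1)\otimes\dots\otimes\mathrm{Op}(\varphi_j)\otimes1\big)\longrightarrow\prod_{i=1}^j\int\varphi_i\,df_T$$
*in probability as $\varepsilon\to0$.*

**Remarks.** There is no smallness condition on $g$ or on the data, and $w$ may have either sign. The data need no semiclassical regularity, and $f_0$ may be discontinuous. By rescaling $t$ and $\varepsilon$ in (3.3) below, one may take $T_0(\kappa w)=\kappa^{-1/2}T_0(w)$. Thus any given time is reached if the pair coupling is small enough, independently of $\varepsilon$.

*Proof.* We first fix notation and recall some standard facts. Propositions 3.2–3.5 treat one particle in a prescribed field. Propositions 3.6 and 3.7 make the limit uniform in the field. Propositions 3.8 and 3.9 treat the $N$-body dynamics.

*The kinetic equation.* The kernel in (1.6) and its $v$-gradient are integrable over $S^2$, uniformly in $v$. Hence $\mathcal L$ is bounded on $L^\infty$ and on $W^{1,\infty}$.

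Let $F(t,x)$ be a bounded force, measurable in $t$, with bounded $x$-derivatives. Replace the force in (1.5) by $F$. Duhamel's formula along characteristics gives a unique measure solution $f^F$, and it is a probability measure. Comparing two flows and applying Gronwall's lemma gives
$$\Big|\int\varphi\,d(f^F_t-f^{F'}_t)\Big|\le C\|\varphi\|_{W^{1,\infty}}\int_0^t\|F-F'\|_\infty\,dt' .\tag{3.1}$$
As in [Do], a contraction argument then yields a unique solution of (1.5).

*Collective variables.* Put $\ell=\varepsilon^{-1/100}$. Let $k$ range over the points of $\frac{2\pi}{\ell}\mathbb Z^3$ with $|k|\le\ell$, and define
$$c_k=\ell^{-3}|\hat w(k)|,\qquad \mathbf u(x)=\big(\sqrt{c_k}\cos k\cdot x,\ \sqrt{c_k}\sin k\cdot x\big)_k\in\mathbb R^m,\qquad m\le C\varepsilon^{-0.06}.$$
Let $J$ be the diagonal matrix of the signs $\pm1$ of $\hat w(k)$, and set $w_\ell(x-x')=\mathbf u(x)\cdot J\mathbf u(x')$. Poisson summation gives, for every $j$,
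$$|w-w_\ell|+|\nabla w-\nabla w_\ell|\le C_j\ell^{-j}\qquad\text{for }|x|\le\ell/2 .\tag{3.2}$$
The numbers $A_j=\sup_{\ell\ge1}(\sum_kc_k\langle k\rangle^{2j})^{1/2}$ are finite, and $|\mathbf u|\le A_0$.

Let $\mathcal W$ be the class of real fields $W(t,x)=\int e^{ik\cdot x}\mu_t(dk)$, piecewise constant in $t$, with $\int\langle k\rangle^j\,d|\mu_t|\le2A_0A_j$ for all $j$. By Cauchy–Schwarz, it contains $\mathbf b(t)\cdot\mathbf u(x)$ whenever $\mathbf b$ is piecewise constant and $|\mathbf b|\le2A_0$.

*Quoted results.* Besides the Weyl calculus [Zw] and the existence of Wigner measures [LP], we use two theorems.

* **Fujiwara [Fu].** Let $W$ be real, bounded, measurable in $t$ and smooth in $x$, with $|\partial_x^\alpha W|\le M_\alpha$ for $|\alpha|\ge2$. There are $T_0>0$ and $C$, depending only on the $M_\alpha$, such that the propagator $u(t,t')$ of $i\varepsilon\partial_t\psi=(\frac12p^2+W)\psi$ satisfies
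$$\|u(t,t')\|_{L^1\to L^\infty}\le C(\varepsilon|t-t'|)^{-3/2},\qquad 0<|t-t'|\le T_0,\quad 0<\varepsilon\le1.\tag{3.3}$$
* **Borell [Bo].** If a set of realizations of $B$ has probability at least $1/4$, then its enlargement by the ball of radius $\lambda$ in $L^2(dy)$ has probability at least $1-Ce^{-\lambda^2/4}$.

We take for $T_0$ the time in (3.3) associated with $\mathcal W$, and fix $T\le T_0$. All estimates below are uniform in $W\in\mathcal W$.

### One particle in a prescribed field.

We use the microscopic time $s\in I=[0,T/\varepsilon]$. Let $h(s)=\frac12p^2+W(\varepsilon s,x)$, and let $\sigma\in C_b^\infty(\mathbb R^3)$ be complex-valued. Denote by $U$, $G$ and $\mathcal U$ the propagators of
$$h,\qquad h-i\varepsilon\sigma(p),\qquad h+\sqrt\varepsilon\,\xi(q),$$
respectively. Let $\chi$ be the indicator of a ball containing the support of $g$, and put $\chi_y=\chi(q-y)$. The observable $A$ is as in Section 2.

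**Proposition 3.2 (Integrable gaps).** *Uniformly in $y,y',k,r$, in $s_0\in I$, and in $s'\le s$ in $I$,*
$$\|\chi_yA\,G(s,s')\chi_{y'}\|\le C\langle s-s'\rangle^{-3/2},\tag{3.4}$$
$$\int_I\big\|\chi_yA\,e^{ik\cdot(q-rp)}U(s,s_0)\psi\big\|^2ds\le C\|\psi\|^2 .\tag{3.5}$$

*Proof.* Let $Q,Q'$ be unit cubes in the variable $q$. Unitarity for short gaps and (3.3) for long gaps give
$$\|1_QU(s,s')1_{Q'}\|\le C\langle s-s'\rangle^{-3/2}.\tag{3.6}$$

Write $G(s,s')=D(s)U(s,s')$. Then $\partial_sD=-i[h,D]-\varepsilon\sigma(p)D$ and $D(s')=1$. Let $d_j(s)$ be the largest norm obtained by applying to $D(s)$ at most $j$ of the derivations $\varepsilon^{-1}[x_i,\cdot]$ and $\varepsilon^{-1}[p_i,\cdot]$.

Applied to $h$, these derivations produce components of $p$, constants, or derivatives of $W$. The commutator of such an operator with $X$ is bounded by $C\varepsilon$ times the first derivations of $X$. For derivatives of $W$ this follows from $\|[e^{ik\cdot x},X]\|\le\|[k\cdot x,X]\|$. Leibniz's rule therefore gives $d_j(s)\le1+C_j\varepsilon\int_{s'}^sd_j$, so $d_j$ is bounded on $I$.

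Thus the iterated commutators of $A$ and of $AD$ with $q$ are bounded. In particular, both operators satisfy $\|1_QX1_{Q'}\|\le C\langle\mathrm{dist}(Q,Q')\rangle^{-4}$. Summing over an intermediate cube and using (3.6) proves (3.4).

By (3.6), Young's inequality and the $TT^*$ argument, $\int_I\|1_QU(s,s_0)\psi\|^2ds\le C\|\psi\|^2$ for every $Q$. The operator $e^{ik\cdot(q-rp)}$ is a translation followed by a phase. Summing over cubes again gives (3.5). $\square$

Identify the square-integrable functions of $B$ with the symmetric Fock space over $L^2(dy)$. Then
$$\xi(q)=a+a^*,\qquad a=\int dy\;g_y\,a_y,\qquad [a_y,a^*_{y'}]=\delta(y-y').$$
Let $\mathcal H$ be the space of square-integrable random Hilbert–Schmidt operators, on which one-particle operators act from the left. Let $\mathcal H_n$ be the subspace with at most $n$ quanta.

We use three elementary inequalities. The first is Cauchy–Schwarz at fixed $q$. In the other two the vectors belong to $\mathcal H_n$:
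$$\Big\|\int g_y\Phi_y\,dy\Big\|^2\le C\!\int\|\chi_y\Phi_y\|^2dy,\quad \int\|a_y\Phi\|^2dy\le n\|\Phi\|^2,\quad\Big\|\int a_y^*\Phi_y\,dy\Big\|^2\le(n+1)\!\int\|\Phi_y\|^2dy.\tag{3.7}$$
Also $\int\|\chi_y\Phi\|^2dy=C\|\Phi\|^2$.

For a deterministic one-particle operator $P$, normal ordering gives
$$aPa^*\Phi=\int dy\;g_yPg_y\Phi+\iint dy\,dy'\;a^*_{y'}\,g_yPg_{y'}\,a_y\Phi .\tag{3.8}$$
The first term is a collision–recollision pair. The second is a return to an older site.

Suppose $\|\chi_yP(s,s')\chi_{y'}\|\le\pi(s-s')$ for all $y,y'$, and let $\Phi(s')\in\mathcal H_n$. Then
$$\Big\|\int^s aP(s,s')a^*\Phi(s')\,ds'\Big\|_{L^2(ds)}\le C(n+1)\|\pi\|_{L^1}\|\Phi\|_{L^2}.\tag{3.9}$$
Indeed, by (3.7) the squared norm of the return term is at most
$$Cn\iint dy\,dy'\,\Big(\int^s\pi(s-s')\,\|g_{y'}a_y\Phi(s')\|\,ds'\Big)^2 .$$
Apply Young's inequality in $s$, then integrate in $y'$ and $y$. The first term of (3.8) is treated in the same way, with only one spatial integration.

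**Proposition 3.3 (Remainder estimate).** *Let $\Phi:I\to\mathcal H_n$, and set $\Theta(s)=\int_{s_0}^sU(s,s')a^*\Phi(s')\,ds'$. With norms taken over any interval $[s_0,s_1]\subset I$,*
$$\sup\|\Theta\|\le C\sqrt{n+1}\,\|\Phi\|_{L^2},\qquad\|a\Theta\|_{L^2}\le C(n+1)\|\Phi\|_{L^2}.\tag{3.10}$$
*Moreover, for $s\in I$,*
$$\Big\|\sqrt\varepsilon\int_0^s\mathcal U(s,s')a^*\Phi(s')\,ds'\Big\|\le C(n+1)\sup_I\|\Phi\| .\tag{3.11}$$
*The constants do not depend on $n$, $\varepsilon$ or $\sigma$.*

*Proof.* The first bound in (3.10) follows from the last inequality of (3.7) and the dual of (3.5), with $A=1$ and $k=0$. The second follows from (3.9) and (3.6).

Let $\kappa_n$ be the best constant multiplying $\sup\|\Phi\|$ in (3.11), and normalize $\sup\|\Phi\|=1$. Divide $[0,s]$ into at most $C(n+1)$ intervals $[s_i,s_{i+1}]$ of length at most $c/((n+1)\varepsilon)$. On each interval define $\Theta$ starting from its left endpoint. For small $c$, (3.10) gives $\sqrt\varepsilon\|\Theta\|\le1/2$.

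Duhamel's formula gives
$$\sqrt\varepsilon\int_{s_i}^{s_{i+1}}\mathcal U(s,s')a^*\Phi\,ds'=\sqrt\varepsilon\,\mathcal U(s,s_{i+1})\Theta(s_{i+1})-i\varepsilon\int_{s_i}^{s_{i+1}}\mathcal U(s,s')(a+a^*)\Theta\,ds' .$$
This identity is justified by truncating $\xi$, since $\xi(q)$ is bounded on each $\mathcal H_n$.

Sum over $i$. The boundary terms contribute at most $C(n+1)$. By unitarity, Cauchy–Schwarz and (3.10), the terms containing $a$ contribute at most $\sum_iC(n+1)\varepsilon(s_{i+1}-s_i)\le C(n+1)$. The terms containing $a^*$ combine into one expression of the form (3.11), with source $\sqrt\varepsilon\,\Theta\in\mathcal H_{n+1}$. Hence
$$\kappa_n\le C(n+1)+\tfrac12\kappa_{n+1}.$$
At fixed $\varepsilon$ we also have $\kappa_n\le C\varepsilon^{-1/2}\sqrt{n+1}$. Iterating the recursion proves (3.11). $\square$

We now introduce the counterpart, for wave functions, of the subseries of [BCEP]:
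$$\Psi_0(s)=G(s,0)\gamma^{1/2},\qquad\Psi_{n+1}(s)=-i\sqrt\varepsilon\int_0^sG(s,s')a^*\Psi_n(s')\,ds' .\tag{3.12}$$
The vector $\Psi_n$ has exactly $n$ quanta. Treating $\varepsilon\sigma(p)$ as a perturbation of $h$, (3.10) and Gronwall's lemma give
$$\|\Psi_n(s)\|\le C_n,\qquad\|\Psi_n(s)-U(s,s')\Psi_n(s')\|\le C_n\sqrt{\varepsilon(s-s')}.\tag{3.13}$$

The proof of (3.4) for the free flow, together with (3.7), gives $\|\mathcal M_r\|\le C\langle r\rangle^{-3/2}$ for all $r\ge0$. Put $\mathcal M=\int_0^\infty\mathcal M_r\,dr$.

**Proposition 3.4 (Only immediate recollisions survive).** *For fixed $n$, $\sigma$ and $\varphi$,*
$$\big\|aA\Psi_{n+1}+i\sqrt\varepsilon\,\mathcal M\Psi_n\big\|_{L^2(I)}\longrightarrow0 .$$

*Proof.* Insert (3.12) and set $r=s-s'$. By (3.4), (3.9) and (3.13), the gaps $r>r_0$ contribute $O(r_0^{-1/2})$. So does the corresponding part of $\mathcal M$. We may therefore fix $r_0$ and restrict to $r\le r_0$. The times $s\le r_0$ contribute $O(\sqrt\varepsilon)$.

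Since $\nabla W$ is bounded, the Heisenberg equations give $U(s,s-r)\,q\,U(s-r,s)=q-rp+O(\varepsilon)$ in operator norm. Also $G(s,s-r)=U(s,s-r)+O(\varepsilon)$. Consequently
$$G(s,s-r)e^{ik\cdot q}=e^{ik\cdot(q-rp)}U(s,s-r)+O(\varepsilon\langle k\rangle).\tag{3.14}$$

Apply (3.8) with $P=AG(s,s-r)$ and $\Phi=\Psi_n(s-r)$. By (2.1), (3.13) and (3.14), the first term equals $\mathcal M_r\Psi_n(s)+O(\sqrt\varepsilon)$.

For the return term use (3.7), Plancherel's theorem in $y'$, (3.13) and (3.14). Its squared norm is at most
$$C_n\int dk\,|\hat g(k)|^2\int dy\,\big\|\chi_yA\,e^{ik\cdot(q-rp)}a_y\Psi_n(s)\big\|^2+O(\varepsilon).\tag{3.15}$$
We must show that $\varepsilon\int_I ds$ of this expression tends to zero.

Divide $I$ into $O(\varepsilon^{-1/2})$ intervals of length at most $\varepsilon^{-1/2}$. On an interval starting at $s_i$, replace $\Psi_n(s)$ by $U(s,s_i)\Psi_n(s_i)$. By (3.13) and (3.7), the total error is $O(\varepsilon^{1/2})$. The operator $a_y$ commutes with $U$, so (3.5) bounds the time integral over each interval by a constant. The total is $O(\varepsilon^{1/2})$, uniformly for $r\le r_0$. Finally let $r_0\to\infty$. $\square$

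Let $\gamma^W(t)=\mathcal U(t/\varepsilon,0)\,\gamma\,\mathcal U(t/\varepsilon,0)^*$.

**Proposition 3.5 (Convergence of the mean).** *Suppose $W_\varepsilon\in\mathcal W$ and $-\nabla W_\varepsilon\to F$ weak-$*$ in $L^\infty([0,T]\times\mathbb R^3)$ along a sequence. Then, uniformly in $t\le T$,*
$$\mathbb E\,\mathrm{Tr}\,\mathrm{Op}(\varphi)\gamma^{W_\varepsilon}(t)\to\int\varphi\,df_t^F\qquad(\varphi\in C_c^\infty).$$
*The same holds for $\varphi=e^{ik\cdot x}$, uniformly for bounded $k$.*

*Proof.* By (2.3), $\Sigma$ is a uniform limit of functions in $C_b^\infty$. Choose $\sigma$ with $\|\sigma-\Sigma\|_\infty\le\eta\le1$.

Differentiate $\langle\Psi_n,A\Psi_n\rangle$. The source in (3.12) contributes $2\,\mathrm{Re}\langle i\sqrt\varepsilon\,aA\Psi_n,\Psi_{n-1}\rangle$. Write $\langle X\rangle_{n,t}=\langle\Psi_n,X\Psi_n\rangle(t/\varepsilon)$, with $\Psi_{-1}=0$. Proposition 3.4 gives, uniformly in $t$,
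$$\langle A\rangle_{n,t}-\langle A\rangle_{n,0}=\int_0^t\Big(\big\langle\tfrac i\varepsilon[h,A]-\bar\sigma(p)A-A\sigma(p)\big\rangle_{n,t'}+\langle\mathcal M+\mathcal M^*\rangle_{n-1,t'}\Big)dt'+o(1).\tag{3.16}$$
Taking $A=1$ and using induction on $n$, we find
$$\limsup_{\varepsilon\to0}\ \sup_I\|\Psi_n\|^2\le C\,C^n/n!,\tag{3.17}$$
where $C$ is independent of $n$ and $\eta$.

Let $\Psi^M=\sum_{n\le M}\Psi_n$ and $\Psi(s)=\mathcal U(s,0)\gamma^{1/2}$. Proposition 3.4 with $A=1$ gives
$$(i\partial_s-h-\sqrt\varepsilon\,\xi)\Psi^M=i\varepsilon(\Sigma-\sigma)(p)\Psi^M-i\varepsilon\Sigma(p)\Psi_M-\sqrt\varepsilon\,a^*\Psi_M+E,$$
with $\|E\|_{L^1(I)}\to0$. Use (3.11) for the term containing $a^*$, and unitarity for the others. By (3.17),
$$\limsup_{\varepsilon\to0}\ \sup_I\|\Psi-\Psi^M\|\le C\eta+C(M+1)\big(C^M/M!\big)^{1/2}.$$

The $\Psi_n$ have different numbers of quanta, so their expectations add. Sum (3.16) over $n\le M$, then let $M\to\infty$ and $\eta\to0$. For $\langle X\rangle_t=\mathbb E\,\mathrm{Tr}\,X\gamma^{W_\varepsilon}(t)$ we obtain
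$$\langle A\rangle_t-\langle A\rangle_0=\int_0^t\big\langle\mathrm{Op}(v\cdot\nabla_x\varphi-\nabla W_\varepsilon\cdot\nabla_v\varphi)+\mathcal M+\mathcal M^*-\bar\Sigma(p)A-A\Sigma(p)\big\rangle_{t'}dt'+o(1).\tag{3.18}$$

This identity gives asymptotic equicontinuity in $t$. Along a subsequence, $\langle\mathrm{Op}(\varphi)\rangle_t\to\int\varphi\,d\nu_t$ uniformly in $t$, for all Schwartz $\varphi$. The $\nu_t$ are nonnegative measures of mass at most one, weakly continuous in $t$.

The last four operators in (3.18) sum to
$$\mathrm{Op}\Big(2\,\mathrm{Re}\int_0^{r_0}(\varphi_r-1_r\varphi)\,dr\Big)+O(r_0^{-1/2})+O_{r_0}(\varepsilon).$$
By (2.3), their expectation converges to $\int\mathcal L\varphi\,d\nu_{t'}$.

In the force term, the symbols range over a compact set of test functions, so the expectation may be replaced by integration against $\nu_{t'}$. Time integrals of $-\nabla W_\varepsilon$ converge locally uniformly in $x$. Freezing $\nu_{t'}$ on short intervals therefore identifies the limit of this term.

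Thus $\nu=f^F$, and uniqueness gives convergence of the whole sequence. Since $f^F_t$ has mass one, no mass escapes. Inserting a phase-space cutoff proves the assertion for $e^{ik\cdot x}$. $\square$

### Uniformity in the field.

We return to macroscopic time. Let $\mathcal G$ be the event that
$$|\partial^\alpha\xi(y)|\le\varepsilon^{-1/4}\langle\varepsilon y\rangle\qquad\text{for all }y\text{ and all }|\alpha|\le600 .$$
This event is convex. Gaussian tail bounds on unit cubes give $\mathbb P(\mathcal G^c)\le Ce^{-c/\sqrt\varepsilon}$. Put $h_0=\frac12p^2+V$ and $H^0=\sum_j(h_0)_j$.

**Proposition 3.6 (Moments).** *On $\mathcal G$, for small $\varepsilon$, $j\le250$ and $|t|\le T$,*
$$\|\Lambda^j\psi(t)\|\le C\|\Lambda^j\psi(0)\|.$$
*This holds for the evolutions generated by $h_0+W$, by $H^0$, and by $H_N$ with pair potential $w$ or $w_\ell$. In the $N$-body cases, $\Lambda$ acts on any one particle.*

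*Proof.* The norm $\|\Lambda^j\psi\|$ is uniformly equivalent to $\sum_{|\alpha|+|\beta|\le2j}\|x^\alpha p^\beta\psi\|$. On $\mathcal G$ we have $|(\varepsilon\partial)^\alpha V|\le\varepsilon^{1/4}\langle x\rangle$. Hence $\tilde\Lambda=\Lambda+2V$ satisfies
$$\|(\tilde\Lambda^j-\Lambda^j)\psi\|\le C\varepsilon^{1/4}\|\Lambda^j\psi\|,$$
and its powers define equivalent norms.

The commutator $\varepsilon^{-1}[h_0+W,\tilde\Lambda]=\varepsilon^{-1}[W-\frac12x^2,p^2]$ does not contain $V$. It has degree at most two in $(x,p)$, with smooth bounded coefficients. Thus $\|\varepsilon^{-1}[h_0+W,\tilde\Lambda^j]\psi\|\le C\|\tilde\Lambda^j\psi\|$, and Gronwall's lemma applies. For particle 1 in the $N$-body system, replace $W$ by $N^{-1}\sum_{i>1}w(x_1-x_i)$, whose derivatives are bounded. $\square$

In particular, along these evolutions the parts of the state with $|x|>\ell/4$ or $|p|>\ell$, for a given particle, have norm $O(\ell^{-500})=O(\varepsilon^5)$.

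Set
$$n_1=\lceil\varepsilon^{-5/4}\rceil,\qquad\bar n=n_1^2,\qquad\tau=T/\bar n,\qquad t_n=(n-\tfrac12)\tau,\qquad\bar{\mathbf R}(t)=\int\mathbf u\,d\rho_t,$$
where $\rho$ is the density of the solution of (1.5). Let $\theta(t)=\theta_0e^{8C_*t}$. The constant $C_*$ is fixed in the next proof and does not depend on $\theta_0$. We take $\theta_0>0$ so small that $\theta(T)\le A_0/4$.

Call a history $\mathbf b=(\mathbf b_1,\dots,\mathbf b_{\bar n})$ *admissible* if
$$|\mathbf b_n-J\bar{\mathbf R}(t_n)|\le2\theta(t_n)\qquad\text{for all }n.$$
Let $u^{\mathbf b}(t)$ be the evolution by $h_0$, interrupted at each $t_n<t$ by the kick $e^{-i\tau\mathbf b_n\cdot\mathbf u/\varepsilon}$. Put $\gamma^{\mathbf b}(t)=u^{\mathbf b}(t)\gamma\,u^{\mathbf b}(t)^*$. Fix $A=\mathrm{Op}(\varphi)$ with real $\varphi\in C_c^\infty$.

**Proposition 3.7 (All histories at once).** *There are events $\mathcal E_\varepsilon\subset\mathcal G$ with $\mathbb P(\mathcal E_\varepsilon)\to1$ on which, for every admissible $\mathbf b$ and every $n$,*
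$$\big|\mathrm{Tr}\,\mathbf u\,\gamma^{\mathbf b}(t_n)-\bar{\mathbf R}(t_n)\big|\le\tfrac14\theta(t_n),\qquad\Big|\mathrm{Tr}\,A\gamma^{\mathbf b}(T)-\int\varphi\,df_T\Big|\le C\theta(T).\tag{3.19}$$
*The constant $C$ does not depend on $\theta_0$.*

*Proof. Reduction to finitely many fields.* Group the steps into $n_1$ blocks of duration $\tau_1=T/n_1$. Average $\mathbf b_n$ over each block, and round the average to a grid of mesh $\varepsilon^2/\sqrt m$. Taking the scalar product with $\mathbf u$ produces a field $W\in\mathcal W$. The set $\mathcal N_\varepsilon$ of fields obtained in this way has at most
$$(C\sqrt m\,\varepsilon^{-2})^{mn_1}\le\exp(\varepsilon^{-1.4})$$
elements.

For $W_0=\mathbf b_n\cdot\mathbf u$, Proposition 3.6 gives
$$\|(e^{ith_0/\varepsilon}W_0e^{-ith_0/\varepsilon}-W_0)\psi\|\le Ct\|\Lambda\psi\|.$$
On one block, pass to the interaction picture of $h_0$ and use this bound to freeze the field operators. The frozen operators commute, and their evolution changes $\|\Lambda\psi\|$ by a bounded factor. Thus the kicked evolution and the evolution in the averaged field differ on $\psi$ by at most $C\tau_1^2\varepsilon^{-1}\|\Lambda\psi\|$.

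Sum over blocks, applying Proposition 3.6 to the evolution in $W$. An incomplete block costs $C\tau_1/\varepsilon$, and rounding costs $C\varepsilon$. On $\mathcal G$ we obtain
$$\mathrm{Tr}\,|\gamma^{\mathbf b}(t)-\gamma^W(t)|\le C\varepsilon^{1/4}.\tag{3.20}$$

*Means.* Take any sequence $W_\varepsilon\in\mathcal N_\varepsilon$. By admissibility, (3.2) and the continuity of $\rho_t$, every weak-$*$ limit $F$ of $-\nabla W_\varepsilon$ satisfies
$$\|F(t)+\nabla w*\rho_t\|_\infty\le2A_1\theta(t)\qquad\text{for a.e. }t.$$
Apply Proposition 3.5 and (3.1). In the limit, the $k$-th Fourier coefficient of the mean density differs from that of $\rho_t$ by at most $C\langle k\rangle\int_0^t\theta$. The tails of $\sum_kc_k$ are uniformly small. Hence, uniformly in $t$ and $W\in\mathcal N_\varepsilon$,
$$\big|\mathbb E\,\mathrm{Tr}\,\mathbf u\,\gamma^W(t)-\bar{\mathbf R}(t)\big|\le C_*\int_0^t\theta+o(1)\le\tfrac18\theta(t)+o(1).\tag{3.21}$$
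This defines $C_*$ in terms of $g$, $w$ and $T$. The same argument bounds the error in the mean of $A$ by $C\theta(T)+o(1)$.

*Fluctuations.* Let $Z=\mathrm{Tr}\,O\gamma^W(t)$, where $O$ is $A$ or a component of $\mathbf u$. On $\mathcal G$, split at $|p|=\ell$ and use $\|\gamma^W\|\le C\varepsilon^3$ and Proposition 3.6. This gives
$$\mathrm{Tr}\,\chi_y\gamma^W(t)\le C\varepsilon^3\ell^3+C\varepsilon^{10}\le C\varepsilon^{2.97}.$$
Shifting the noise by $\zeta\in L^2(dy)$ changes $V$ by $\delta V=\sqrt\varepsilon\int\zeta(y)g_y\,dy$. By Duhamel's formula and Cauchy–Schwarz, the derivative of $Z$ in this direction is bounded by
$$\frac C\varepsilon\sup_{t'}\big\|\delta V\,\gamma^W(t')^{1/2}\big\|_{\rm HS}\le C\varepsilon^{-1/2}\varepsilon^{1.485}\|\zeta\|_2=C\varepsilon^{0.985}\|\zeta\|_2 .$$

Since $\mathcal G$ is convex, this is a Lipschitz bound on $\mathcal G$. Apply Borell's inequality to the two parts of $\mathcal G$ on which $Z$ lies above and below its conditional median. The median differs from $\mathbb EZ$ by at most $2\varepsilon^{1/10}$, because $Z$ is bounded and $\mathcal G^c$ is negligible. Therefore
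$$\mathbb P\big(\mathcal G\cap\{|Z-\mathbb EZ|>3\varepsilon^{1/10}\}\big)\le C\exp(-c\,\varepsilon^{-1.77}).$$

Take a union bound over $\mathcal N_\varepsilon$, the $m+1$ observables, and the times $t_n$ and $T$. Its probability tends to zero. Since $\sqrt m\,\varepsilon^{1/10}\to0$, (3.20) and (3.21) imply (3.19). $\square$

### The $N$-body dynamics.

Norms of states are now Hilbert–Schmidt norms at fixed disorder. Put
$$\mathbf R=\frac1N\sum_j\mathbf u(x_j),\qquad H^1=\frac N2\,\mathbf R\cdot J\mathbf R,\qquad S=e^{-i\tau H^0/2\varepsilon}\,e^{-i\tau H^1/\varepsilon}\,e^{-i\tau H^0/2\varepsilon}.$$

**Proposition 3.8 (Splitting).** *On $\mathcal G$, the vectors $e^{-iTH_N/\varepsilon}\Gamma_0^{1/2}$ and $S^{\bar n}\Gamma_0^{1/2}$ differ, up to a phase, by $O(\varepsilon^{1/4})$.*

*Proof.* By (3.2) and Proposition 3.6, replacing $w$ by $w_\ell$ costs $O(N\varepsilon^{-1}\varepsilon^5)=O(\varepsilon)$. The resulting Hamiltonian is $H^0+H^1$ up to a constant.

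Set $X=-iH^0/\varepsilon$, $Y=-iH^1/\varepsilon$ and $S(t)=e^{tX/2}e^{tY}e^{tX/2}$. Taylor's formula gives
$$\begin{aligned}S(t)^{-1}S'(t)-X-Y=\int_0^t(t-t')\,e^{-tX/2}\Big\{&\tfrac12e^{-t'Y}[Y,[Y,X]]e^{t'Y}\\&-\tfrac14e^{t'X/2}[X,[X,Y]]e^{-t'X/2}\Big\}e^{tX/2}\,dt' .\end{aligned}$$
The first double commutator has norm $\varepsilon^{-1}\|\sum_j|\nabla_jH^1|^2\|_\infty\le CN/\varepsilon$.

The second is a sum over pairs, with prefactor $(N\varepsilon)^{-1}$. Each summand consists of terms of order at most two in $p_i,p_j$ with bounded coefficients, and of the term $(\nabla V(x_i)-\nabla V(x_j))\cdot\nabla w_\ell(x_i-x_j)$. On $\mathcal G$ we have $|\nabla V|\le\varepsilon^{-3/4}\langle x\rangle$. Thus
$$\|[X,[X,Y]]\psi\|\le CN\varepsilon^{-7/4}\max_j\|\Lambda_j\psi\| .$$

Integrate the derivative of $S(t)e^{(\tau-t)(X+Y)}\psi$ over $[0,\tau]$ and use Proposition 3.6. Along the exact evolution, each step has error at most $C\tau^3N\varepsilon^{-7/4}$. Summing over the steps gives $C\tau^2N\varepsilon^{-7/4}\le C\varepsilon^{1/4}$. $\square$

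Let $\beta=\tau N/\varepsilon$, which is of order $\varepsilon^{-3/2}$. The middle factor of $S$ is $e^{-i\beta\mathbf R\cdot J\mathbf R/2}$, whereas
$$e^{-i\beta\mathbf b\cdot\mathbf R}=\big(e^{-i\tau\mathbf b\cdot\mathbf u/\varepsilon}\big)^{\otimes N}.\tag{3.22}$$

**Proposition 3.9 (Superposition of kicks).** *Let $\mathbf c\in\mathbb R^m$ and $\theta_0\le\theta\le A_0$. For small $\varepsilon$ there is a complex measure $\lambda$, supported in $|\mathbf b-J\mathbf c|\le2\theta$, of total variation at most $(C\beta)^m$, such that $K(R)=\int e^{-i\beta\mathbf b\cdot R}\lambda(d\mathbf b)$ satisfies*
$$\sup_{R\in\mathbb R^m}|K(R)|\le1+e^{-\sqrt\beta},\qquad\sup_{|R-\mathbf c|\le\theta/2}\big|K(R)-e^{-i\beta R\cdot JR/2}\big|\le e^{-\sqrt\beta}.$$

*Proof.* Define
$$\psi(R)=\Big(\frac\beta{2\pi}\Big)^{m/2}\int_{|z-\mathbf c|\le\theta}e^{-\beta|R-z|^2/2}\,dz .$$
Then $0\le\psi\le1$, and $1-\psi(R)\le2^{m/2}e^{-\beta\theta^2/16}$ when $|R-\mathbf c|\le\theta/2$.

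In $\psi(R)e^{-i\beta R\cdot JR/2}$, write
$$R\cdot JR=(R-z)\cdot J(R-z)+2R\cdot Jz-z\cdot Jz .$$
In each coordinate of $R-z$, use the identity
$$e^{-\beta\mu y^2/2}=\Big(\frac\beta{2\pi\mu}\Big)^{1/2}\int_{\mathbb R}e^{-\beta\zeta^2/2\mu}\,e^{-i\beta\zeta y}\,d\zeta,\qquad\mu=1\pm i.$$
We obtain a superposition of the functions $e^{-i\beta(Jz+\zeta)\cdot R}$. Its density in $(z,\zeta)$ has modulus at most $\beta^me^{-\beta|\zeta|^2/4}$.

Keep only $|\zeta|\le\theta$, and let $\lambda$ be the image measure under $\mathbf b=Jz+\zeta$. The retained mass is at most $(C\beta)^m$, and the discarded mass is at most $(C\beta)^me^{-\beta\theta^2/8}$. Since $m\log\beta=o(\beta)$, both claims follow. $\square$

*End of the proof of Theorem 3.1.* Work on $\mathcal E_\varepsilon$. Let $\lambda_n,K_n$ be given by Proposition 3.9 with $\mathbf c=\bar{\mathbf R}(t_n)$ and $\theta=\theta(t_n)$. Starting from $\Xi_0=\Gamma_0^{1/2}$, define
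$$\Xi_n'=e^{-i\tau H^0/2\varepsilon}\,\Xi_{n-1},\qquad\Xi_n=e^{-i\tau H^0/2\varepsilon}K_n(\mathbf R)\,\Xi_n' .$$
The first bound in Proposition 3.9 gives $\|\Xi_n\|\le2$.

By (3.22), $\Xi'_n$ is a superposition of the vectors $u^{\mathbf b}(t_n)^{\otimes N}\Gamma_0^{1/2}$ over admissible histories. The unused entries of each history may be set equal to $J\bar{\mathbf R}(t_l)$. The total variation of the superposition is at most
$$(C\beta)^{m\bar n}\le\exp(\varepsilon^{-2.6}).\tag{3.23}$$

For a unitary $u$ and a bounded self-adjoint $O$, (1.4) and Chernoff's inequality give
$$\Big\|1\Big(\Big|\frac1N\sum_jO_j-\mathrm{Tr}\,Ou\gamma u^*\Big|>\varepsilon^{1/10}\Big)\,u^{\otimes N}\Gamma_0^{1/2}\Big\|^2\le2\exp(-c\,\varepsilon^{-2.8}).\tag{3.24}$$
Apply this to each component of $\mathbf u$, and use (3.19) and (3.23). For small $\varepsilon$,
$$\big\|1\big(|\mathbf R-\bar{\mathbf R}(t_n)|>\tfrac12\theta(t_n)\big)\,\Xi'_n\big\|\le\exp(-\varepsilon^{-2.7}).$$
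On the complementary region, $K_n$ approximates the exact kick. Therefore
$$\|\Xi_n-S\Xi_{n-1}\|\le2e^{-\sqrt\beta}+3\exp(-\varepsilon^{-2.7}).$$
Sum over $n$ and use the unitarity of $S$. By Proposition 3.8, $\Xi_{\bar n}$ approximates $e^{-iTH_N/\varepsilon}\Gamma_0^{1/2}$ up to a phase, with error $o(1)$.

Now let $\bar A=N^{-1}\sum_jA_j$. Apply (3.24) with $O=A$ at time $T$, together with (3.19) and (3.23). Outside a spectral interval of radius $C\theta(T)$ around $\int\varphi\,df_T$, the component of $\Xi_{\bar n}$ has norm $o(1)$. Hence, uniformly on $\mathcal E_\varepsilon$,
$$\mathrm{Tr}\,\Gamma(T)\Big(\bar A-\int\varphi\,df_T\Big)^2\le C\theta(T)^2+o(1).$$
Since $\theta_0$ is arbitrary, the left side tends to zero in probability.

By linearity we may take the $\varphi_i$ real. By symmetry, the trace in Theorem 3.1 equals $\mathrm{Tr}\,\Gamma(T)\bar A^{(1)}\cdots\bar A^{(j)}+O(1/N)$, where $\bar A^{(i)}$ corresponds to $\varphi_i$. Replacing these bounded factors by their limits, one at a time from the right, completes the proof. $\square$

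We close with the limits of the result and the origin of the tools.

The restriction $T\le T_0$ enters only through (3.3). We do not expect it to be purely technical. A harmonic field returns every scattered wave to its impurity after one period, which should produce memory terms. We have proved neither this nor the validity of (1.5) beyond $T_0$. The smoothness of $w$ is used both in (3.3) and in the counting of histories, so the Coulomb case remains open. The proof gives no rate of convergence.

Collisions between the particles themselves disappear in the scaling (1.2). That different problem is the subject of [BCEP]; see [CH] for a conditional derivation and [MNST] for recent work at the kinetic time.

Dispersive control of the Dyson series for a random potential goes back to [Sp1] and also underlies [BDH]. Fock space descriptions of the disorder appear in [Br] and [DS]. The bounds (3.10) combine Kato smoothing [Ka] with estimates familiar from quantum stochastic calculus [HP]. Truncating the expansion and using unitarity on subintervals is an idea of [EY]. Proposition 3.8 is a commutator estimate of the kind proved in [JL], and Proposition 3.9 is a localized Hubbard–Stratonovich transformation [Hu]. As far as we know, the new ingredients are the kinetic limit that holds simultaneously for all admissible fields, and its use with (3.23)–(3.24) in place of a mean-field Gronwall estimate.
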